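\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,titlesec}
\usepackage[margin=3.2cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}

\title{\textsf{Maximal Graded S-Subalgebras for Modular\\ Lie Superalgebras of Odd Cartan Type}}
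\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{quotation}
\small\noindent\textbf{Abstract}: Let $n>3$ and let the ground field be algebraically closed of characteristic $p>3$. Liu and Wang described the maximal graded subalgebras of the Lie superalgebras $HO(n)$, $SHO(n)$, $KO(n)$ and $SKO(n,\lambda)$, except for the S-subalgebras, whose null component acts irreducibly on the component of degree $-1$. We settle this remaining case for three of the four families. The superalgebras $HO(n)$ and $KO(n)$ have no maximal graded S-subalgebras. For $SKO(n,\lambda)$ we give the number of conjugacy classes and a representative of each; they form two series and one exceptional class. For $SHO(n)$ we give a criterion and $\lfloor n/2\rfloor+1$ explicit classes, but not a complete list.

\vspace{0.2cm}\noindent\textbf{Keywords}: Lie superalgebra of odd Cartan type; Maximal subalgebra; Prolongation

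\vspace{0.2cm}\noindent\textbf{Mathematics Subject Classification 2020}: 17B50, 17B05, 17B66, 17B70
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}
The search for the maximal subalgebras of a simple algebra goes back to Lie's question on primitive transformation groups. Over $\mathbb C$, Dynkin \cite{Dy} treated the classical Lie algebras and Shchepochkina \cite{Sh1} the linear Lie superalgebras. Maximal graded subalgebras of the complex simple Lie superalgebras of polynomial vector fields were recently described by Leites and Shchepochkina \cite{LS}.

Less is known in prime characteristic. Melikyan \cite{Me} studied the maximal graded subalgebras of the Lie algebras of Cartan type. Bai, Liu, Liu and Melikyan \cite{BLLM} did so for the Lie superalgebras $W$, $S$, $H$, $K$, and Liu and Wang \cite{LW} for $HO$, $SHO$, $KO$, $SKO$. Let $L=\oplus_{i\geq-2}L_i$ belong to one of the last four families. A \emph{maximal graded subalgebra} (MGS) is a subalgebra maximal among the proper $\mathbb Z$-graded ones. Apart from $\oplus_{i\ge0}L_i$, an MGS $M$ has one of three types:
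\begin{itemize}
\item[(I)] $M_{-1}=L_{-1}$, $M_0=L_0$;
\item[(II)] $0\neq M_{-1}\neq L_{-1}$;
\item[(III)] $M_{-1}=L_{-1}$, $M_0\neq L_0$.
\end{itemize}
An MGS of type (III) is a \emph{maximal S-subalgebra} if the $M_0$-module $L_{-1}$ is irreducible, and a \emph{maximal R-subalgebra} otherwise. Types (I), (II) and the R-subalgebras are treated in \cite{LW}. The S-subalgebras are only reduced there to the maximal subalgebras of the periplectic Lie superalgebras, which are unknown in characteristic $p$. The introduction of \cite{LS} points out this gap.

We close the gap for $HO$, $KO$ and $SKO$, for every $p>3$ and every $n>3$, which is the range of \cite{LW}. It turns out that $HO(n)$ and $KO(n)$ have no maximal S-subalgebras, and that those of $SKO(n,\lambda)$ form a short explicit list (Theorem \ref{T2}). The maximal subalgebras of the periplectic superalgebra are not needed. Maximality of $M$ forces a nonvanishing condition on $M_1$, and we determine all irreducible $M_0$ compatible with it (Theorem \ref{T1}). For $SHO(n)$ the condition is just $M_1\ne0$, and we fall short of a classification. Theorem \ref{T3} gives explicit classes and exhibits the obstacle: every simple Lie superalgebra with an odd nondegenerate invariant form provides a subalgebra satisfying this condition, and such superalgebras have not been classified.

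The subalgebras on our list have known complex counterparts \cite{Sh1,Sh2,LS}. What is new is that there are no others in characteristic $p$. The proof uses no classification of simple Lie algebras or superalgebras. It combines the classical use of rank one elements \cite{GQS,Wi} with inner ideals and extremal elements \cite{Be,CIR}, and with two theorems of Block and Premet stated in the Appendix. The map $\gamma$ and the set $\Sigma$ in Section 3 are modelled on second fundamental forms and Legendrian varieties (cf.\ \cite{LM}).

Section 1 fixes notation. Section 2 gives a maximality criterion and constructs the subalgebras on the list. Section 3 proves Theorem \ref{T1}, and Section 4 applies it to the four families.

Throughout, $\F$ is algebraically closed of characteristic $p>3$, and $n>3$. All spaces are finite-dimensional. Subspaces, subalgebras and submodules are $\mathbb Z_2$-graded, and elements are homogeneous whenever a parity is involved.

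\section{Lie superalgebras of odd Cartan type}
\subsection{The four families}
Let $\mathcal O(n,n+1)$ be the tensor product of the divided power algebra in $x_1,\dots,x_n$, with exponents less than $p$, and the exterior algebra on $\xi_1,\dots,\xi_n,z$. Let $\mathcal O(n,n)$ be the subalgebra of elements not involving $z$. Write $|f|$ for the parity in this associative superalgebra, and put
$\mathfrak D=\sum_i(x_i\partial_{x_i}+\xi_i\partial_{\xi_i})$ and $\Delta=\sum_i\partial_{x_i}\partial_{\xi_i}$. The Lie superalgebra $K=KO(n)$ is $\mathcal O(n,n+1)$ with the bracket
$$
[f,g]=\sum_i\big(\partial_{x_i}f\,\partial_{\xi_i}g+(-1)^{|f|}\partial_{\xi_i}f\,\partial_{x_i}g\big)+(-1)^{|f|}\partial_zf\,(\mathfrak D-2)g+(\mathfrak D-2)f\,\partial_zg .
$$
Its parity is opposite to $|f|$. \emph{The words even and odd and the subscripts $\bar0,\bar1$ always refer to the Lie parity.} If $x_i,\xi_i$ have degree 1 and $z$ has degree 2, then $K_j$ consists of the elements of degree $j+2$.

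Further, $HO(n)=\mathcal O(n,n)/\F1$, and $SHO(n)$ is the second derived algebra of $\ker\Delta\subset HO(n)$. For $\lambda\in\F$, $SKO(n,\lambda)$ is the second derived algebra of the kernel of $\Delta+(\mathfrak D-n\lambda)\partial_z$ in $K$.

\subsection{Components of low degree}
Put $U=\spn\{\xi_i\}$, $X=\spn\{x_i\}$ and $V=U\oplus X=K_{-1}$. Thus $U$ is even and $X$ is odd. The formula $(w,w')=[w,w']\in\F$ defines an odd nondegenerate form on $V$, with $(x_i,\xi_j)=\delta_{ij}$. We identify $X$ with $U^*$ by $y(v)=(y,v)$. The group $GL(U)$ acts on all four superalgebras by graded automorphisms, and \emph{conjugacy} refers to this action.

Juxtaposition denotes the associative product, and $YY'$, $Y^j$ denote spans of products. The action of $a\in K_0$ on $w\in V$ is written $a.w=[a,w]$. We have
$$
K_0=\fP\oplus\F z,\qquad K_1=V^3\oplus Vz,\qquad\text{where }\fP=V^2 .
$$
Here $z$ acts on $V$ as the identity, and $\fP\cong\widetilde{\mathfrak p}(n)$ is the periplectic superalgebra of the form. An element $a\in\fP$ lies in $Y^2$ if and only if $a.V\subset Y$. Put $\fP'=\fP\cap\ker\Delta\cong\mathfrak p(n)$, the derived algebra of $K_0$. The space of characters of $K_0$ has the basis
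$$
\chi(a)=[a,1],\qquad \str a=2\Delta a\quad(\text{the supertrace on }V).
$$
For even $a$ one has $(a.w,w')+(w,a.w')=\chi(a)(w,w')$. We use constantly the rules
\begin{align}
[fg,w]&=f[g,w]+(-1)^{|f||g|}g[f,w]\qquad(w\in V+\F1),\label{leib}\\
[a,fg]&=[a,f]g+(-1)^{(|a|+1)|f|}f[a,g]-[a,1]fg.\nonumber
\end{align}

Put $\tau=\frac12(z-\sum x_i\xi_i)$. It acts as the identity on $X$ and as zero on $U$, and $\chi(\tau)=1$. Then
\begin{align*}
(K_0)_{\bar0}&=XU\oplus\F\tau,&(K_1)_{\bar0}&=X^2U\oplus X\tau\oplus U^3,\\
(K_0)_{\bar1}&=X^2\oplus U^2,&(K_1)_{\bar1}&=X^3\oplus XU^2\oplus U\tau .
\end{align*}
Here $XU=\mathfrak{gl}(U)$, with $yw$ acting by $v\mapsto y(v)w$. Elements of $X^2$ are quadratic forms on $U$, and elements of $X^2U$ are quadratic maps $U\to U$. For $v\in U$, the map $\partial_v=[\,\cdot\,,v]$ is the derivative along $v$ with the $\xi_i$ and $\tau$ held fixed. Let $f=Q+\phi\tau+\beta\in(K_1)_{\bar0}$, where $Q\in X^2U$, $\phi\in X$ and $\beta\in U^3$. Put $f_v=[f,v]$ and $f(v,w)=f_v.w$ for $v,w\in U$. Then $f(v,w)$ is symmetric, and
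\begin{equation}\label{even}
f(v,v)=2Q(v),\qquad\chi(f_v)=\phi(v),\qquad[f,y]=\phi y-y\circ Q+[\beta,y]\quad(y\in X).
\end{equation}

For $f\in K_1$ put $\delta f=[f,1]\in V$. Then $\ker\delta=V^3$ and $\chi([f,w])=\pm(\delta f,w)$. For $f\in V^3$ one has $\str[f,w]=\pm2(\Delta f,w)$. If $\psi\ne0$ is a character of $K_0$, then
$$
K_1^\psi=\{f\in K_1\mid\psi([f,V])=0\}
$$
is a proper $K_0$-submodule of $K_1$, because $[K_1,V]=K_0$.

Parts (1)--(3) of the next lemma come from \cite{LZW,LH,FZJ,LY} and \cite[Sections 1 and 3]{LW}. Part (4) is standard.

\begin{lemma}\label{basic}
The following statements hold:
\begin{enumerate}
\item[(1)] Each of the four superalgebras $L$ is generated by $L_{-1}+L_0+L_1$.
\item[(2)] $HO_0=\fP$, $HO_1=V^3$, $SHO_0=\fP'$ and $SHO_1=V^3\cap\ker\Delta$. For $L=SKO(n,\lambda)$ and $\psi=\str-n\lambda\chi$, we have $L_0=\ker\psi$, $L_1=K_1^\psi$ and $L_1\cap V^3=SHO_1$.
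\item[(3)] $SHO_1$ is an irreducible $\fP'$-module.
\item[(4)] $\mathfrak p(r)$ is simple for $r\ge3$, and every nonzero $\fP'$-submodule of $\fP$ contains $\fP'$.\qed
\end{enumerate}
\end{lemma}

\section{Prolongations and models}
\subsection{Prolongations}
For a subalgebra $A_0$ of $L_0$, let $M(L_{-1},A_0)$ be the graded subalgebra with components $M_i=L_i$ for $i<0$, $M_0=A_0$, and $M_i=\{f\in L_i\mid[f,L_{-1}]\subset M_{i-1}\}$ for $i>0$. It contains every graded subalgebra with components $L_{-1}$ and $A_0$ in degrees $-1$ and $0$. Criteria like the following appear in \cite{BLLM}.

\begin{lemma}\label{crit}
A graded subalgebra $M$ with $M_{-1}=L_{-1}$ and $M_0\neq L_0$ is an MGS of $L$ if and only if
\begin{enumerate}
\item[(a)] $M_0$ is maximal in $L_0$ and $M=M(L_{-1},M_0)$, and
\item[(b)] $M_1$ generates the $L_0$-module $L_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (a) is necessary, since $M\subset M(L_{-1},A_0)$ whenever $M_0\subset A_0$. Suppose that $M_1$ lies in a proper submodule $S_1$ of $L_1$. Put $S_i=\{f\in L_i\mid[f,L_{-1}]\subset S_{i-1}\}$ for $i>1$. Then $\sum_{i\le0}L_i+\sum_{i>0}S_i$ is a proper subalgebra strictly containing $M$. So (b) is necessary. Conversely, a graded subalgebra strictly containing $M$ contains $L_0$ by (a) and $L_1$ by (b). It equals $L$ by Lemma \ref{basic}(1).
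\end{proof}

For a subalgebra $\g$ of $\fP$ put
$$
\hg=\g\oplus\F z,\qquad\g^{[1]}=\{f\in K_1\mid[f,V]\subset\hg\},\qquad\g^{(1)}=\g^{[1]}\cap V^3 .
$$
The last two spaces are $\hg$-modules. We call $\g$ \emph{irreducible} if the $\g$-module $V$ is irreducible.

\subsection{Models}
We define three kinds of subalgebras of $\fP$, called \emph{models}.

\medskip\noindent(a) Let $V=E\oplus E'$ with $E$ and $E'$ isotropic. Let $T_E\in K_0$ be the projection onto $E$ along $E'$. Then $\chi(T_E)=1$, and $\ad T_E$ has the eigenvalues $-1,0,1$ on $E'^2$, $EE'$, $E^2$. For an odd $\theta\in E'^2$ with $\theta.E=E'$, put
$$
\fm(E,\theta)=\F\theta\oplus\{a\in EE'\mid[a,\theta]\in\F\theta\}\oplus E^2 .
$$
The element $\theta$ is a sum of nondegenerate elements of $(E'\cap U)^2$ and $(E'\cap X)^2$. Hence $\dim(E\cap X)=2k$ is even, and $k$ determines $\fm(E,\theta)$ up to conjugacy. For $0\le 2k\le n$, let $\fm_k$ be the representative with
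$$
E=\spn\{x_1,\dots,x_{2k},\xi_{2k+1},\dots,\xi_n\},\qquad\theta=\sum_{i\le k}\xi_{2i-1}\xi_{2i}+\sum_{j>2k}x_j^2 ,
$$
and with $E'$ spanned by the remaining basis vectors. The centralizer of $\theta$ in $EE'\cong\mathfrak{gl}(E)$ is $\mathfrak{osp}(n-2k|2k)$, of dimension $\binom n2+2k=\dim E^2$. It therefore equals $[\theta,E^2]$. Thus
\begin{equation}\label{mk}
\fm_k=\F\theta\oplus\F(T_E-\tfrac12z)\oplus[\theta,E^2]\oplus E^2 .
\end{equation}
The last two summands form an ideal, and the quotient is solvable.

\medskip\noindent(b) Let $n=2l\ge6$. Identify $U$ with the space $C\otimes D$ of $2\times l$ matrices, where $\dim C=2$ and $\dim D=l$. Inside $X^2\oplus XU\oplus U^2$ put
$$
\ft=\big(\textstyle\bigwedge^2C^*\otimes\bigwedge^2D^*\big)\oplus\big(\mathfrak{gl}(C)\otimes1+1\otimes\mathfrak{gl}(D)\big)\oplus\big(\bigwedge^2C\otimes S^2D\big)\cong\mathfrak{sl}(2)\oplus\widetilde{\mathfrak p}(l).
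$$
The first summand is spanned by the $2\times2$ minors.

\medskip\noindent(c) Let $n=4$, and let $\mathfrak h$ be the space of traceless elements $\sum c_ix_i\xi_i$. Let $\fw$ be spanned by $\mathfrak h$, by
$$
x_i\xi_j\ (i\neq j),\qquad x_ix_j,\qquad x_i\xi_4,\qquad\xi_i\xi_4\qquad(1\le i,j\le3),
$$
and by $\theta_1=x_1x_4+\xi_2\xi_3$, $\theta_2=x_2x_4+\xi_3\xi_1$, $\theta_3=x_3x_4+\xi_1\xi_2$. One checks directly that $\fw$ is a subalgebra of $\fP'$; in particular $[\theta_i,\theta_j]=0$. It contains the conjugate $\fm(E,\theta_3)$ of $\fm_1$, where $E=\spn\{x_1,x_2,\xi_3,\xi_4\}$. (It is the Witt superalgebra $W(0,3)$ acting on half-densities. Over $\mathbb C$ it gives rise to the exceptional superalgebra $\mathfrak{mb}(4|5)$ of \cite{Sh2}. We do not use these facts.)

\medskip
We attach to each model $\fa$ a scalar $\mu(\fa)\in\F$:
$$
\begin{array}{c|ccc}
\fa&\fm_k&\ft&\fw\\\hline
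\dim\fa&n(n-1)+4k+2&n^2/2+3&24\\
\mu(\fa)&n-4k&4&0
\end{array}
$$
No model contains $\fP'$. Since $\str T_E=n-4k$, \eqref{mk} shows that $\mu(\fa)=0$ implies $\fa\subset\fP'$.

\begin{lemma}\label{model}
Every model $\fa$ is irreducible. There is $f\in\fa^{[1]}$ with $\delta f\ne0$ such that $\str-\mu(\fa)\chi$ vanishes on $[f,V]$.
\end{lemma}
\begin{proof}
Let $\fa=\fm_k$. For $w\notin E$ we have $E^2.w\supset E\cap w^\perp$. So a nonzero subspace stable under $\theta$ and $E^2$ contains a hyperplane of $E$, and then a hyperplane of $E'$. Applying the same inclusion to two independent vectors of $E'$, we see that it contains $E$, and so equals $V$. For $0\ne e\in E$ put $f=eT_E$. By \eqref{leib}, $\delta f=e$ and
$$
[f,w]=e(T_E.w)\pm(e,w)T_E\in E^2+\F T_E .
$$
Both characters vanish on $E^2$, and $\str T_E=(n-4k)\chi(T_E)$. This proves the lemma for $\fm_k$, and hence for $\fw$.

Let $\fa=\ft$. Its even part is irreducible on $U$ and on $X$, and its odd part preserves neither. In matrix coordinates put $f=\sum_{i,j}x_{i1}x_{1j}\xi_{ij}+x_{11}\tau$. By \eqref{even}, $[f,x_{ij}]=x_{11}x_{ij}-x_{i1}x_{1j}\in\ft$. For $u\in U$, the element $f_u$ acts on $U$ by $u'\mapsto ueu'+u'eu$, where $e$ is the $l\times2$ matrix unit in position $(1,1)$. So $f_u\in\widehat\ft$, its trace on $U$ is $(l+2)u_{11}$, and $\chi(f_u)=u_{11}$. Therefore $\str f_u=2(l+2)u_{11}-2lu_{11}=4\chi(f_u)$.
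\end{proof}

\section{Irreducible subalgebras of $\widetilde{\mathfrak p}(n)$}
\begin{theorem}\label{T1}
Let $\g$ be an irreducible subalgebra of $\fP$.
\begin{enumerate}
\item[(1)] If $\Delta\g^{(1)}\ne0$, then $\g=\fP$.
\item[(2)] If $\delta\g^{[1]}\neq0$, then either $\g\supset\fP'$, or $\g$ is conjugate to a subalgebra of a model.
\end{enumerate}
\end{theorem}

The proof occupies this section. If the normalizer of $\g$ in $\fP$ contains $\fP'$, then so does $\g$, by Lemma \ref{basic}(4). In case (1) we also have $\g\not\subset\fP'$. So we may replace $\g$ by its normalizer, and thus assume that \emph{$\hg$ contains the semisimple parts of its even elements}.

Put $G=\g^{(1)}$ and $\psi=\str$ in case (1). Put $G=\g^{[1]}$ and $\psi=\chi$ in case (2). The vectors $w$ with $\psi([G,w])=0$ form a proper submodule of $V$. Hence
\begin{equation}\label{nd}
\psi([G,w])\neq0\quad\text{for all }0\neq w\in V .
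\end{equation}
In case (2) this says that $\delta G=V$. By a \emph{square} we mean an element $x^2$ with $0\ne x\in X$. These are the operators of rank one in $\fP$.

\subsection{Subalgebras containing a square}
\begin{proposition}\label{square}
Theorem \ref{T1} holds if $\g$ contains a square $x^2$.
\end{proposition}
\begin{proof}
Put $Y=\hg.x$ and $Y'=\{y\in V\mid xy\in\g\}$. For $b\in\g$ and $y\in Y'$ we have
\begin{equation}\label{bxy}
[b,xy]=(b.x)y+x(b.y)\in\g\cap\fP'.
\end{equation}
Taking $y=x$ gives $Y\subset Y'$.

\emph{Step 1: if $Y'\not\subset x^\perp$, then $\g=\fP$.} Here $t=x\xi\in\g$ for some $\xi\in U$ with $(x,\xi)=1$. Put $V_0=\{x,\xi\}^\perp$. The eigenspaces of $\ad t$ in $\fP$ are $\F x^2$, $xV_0$, $\F t+V_0^2$ and $\xi V_0$, with eigenvalues $-2,-1,0,1$. By irreducibility and the PBW theorem, $V_0=(\g\cap\xi V_0).x$. So $\xi V_0\subset\g$. Then $\g$ contains $xV_0=[x^2,\xi V_0]$ and $V_0^2\subset[xV_0,\xi V_0]+\F t$.

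From now on assume $Y'\subset x^\perp$.

\emph{Step 2: the map $\gamma$.} By \eqref{bxy}, for each $s\in Y^2$ there is $w\in V$ with $s+xw\in\g\cap\fP'$. The condition $s+xw\in\g$ determines $w$ modulo $Y'$. So we obtain a linear map $\gamma\colon Y^2\to V/Y'$, $s\mapsto w+Y'$, satisfying
\begin{equation}\label{gam}
\gamma((b.x)y)=b.y+Y',\qquad\Delta s=-(x,\gamma(s)).
\end{equation}
Its kernel $\fk=\g\cap Y^2$ contains $xY$ and lies in $\fP'$. Moreover $\fk$ is an ideal of $Y^2$. Indeed, if $b\in\fk$ and $s+xw\in\g$, then $b.x=0$ and $b.w\in Y$, so $[b,s]=[b,s+xw]-x(b.w)\in\g$.

The Jacobi identity gives
\begin{equation}\label{jac}
[f,x].w\equiv(x,w)\,\delta f\pmod Y\qquad(f\in G,\ w\in V).
\end{equation}
In case (1) it follows that $[G,x]\subset\fk\subset\fP'$, contrary to \eqref{nd}. So in case (1) we must be in the situation of Step 1. We now assume case (2).

\emph{Step 3: $Y^\perp\subsetneq Y=Y'$, and $\gamma$ is surjective.} Choose an odd $f\in G$ with $(x,\delta f)=1$, and let $T\in\hg$ be the semisimple part of $[f,x]$. Then $\chi(T)=1$ and $T.x=0$, and $T.x^\perp\subset Y$ by \eqref{jac}. For $w\in Y^\perp$ and $w'\in x^\perp$ we get $(T.w,w')=(w,w')$. So $T$ acts as $1$ on $Y^\perp/\F x$, and $Y^\perp\subset Y$. It acts as $0$ on $x^\perp/Y$ and as $1$ on $V/x^\perp$.

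Suppose $Y=Y^\perp$. Then the eigenvalues of $T$ on $V$ are $0$ and $1$. Let $a\in\hg$ be an eigenvector of $\ad T$. If $a.x\in\F x$, then $a$ preserves $Y=\hg.x$. Otherwise $a$ has eigenvalue $1$ and kills the $1$-eigenspace of $V$, so $a.Y=\F a.x\subset Y$. Thus $Y$ is a proper submodule, a contradiction.

So $Y$ is not isotropic, and $(b.a.x,x)\ne0$ for some $a,b\in\g$. For $y\in Y'$, the element $[b,[a,xy]]$ of $\g$ is congruent to $(b.a.x)y$ modulo $YV$. Since $(YV).x\subset Y$, applying it to $x$ gives $y\in Y$. Hence $Y'=Y$.

If $u\in x^\perp$ and $f\in G$ has $\delta f=u$, then $[f,x]\in\g$, and $[f,x]-xu\in Y^2$ by \eqref{jac}. So the image of $\gamma$ contains $x^\perp/Y$. As $\Delta(Y^2)\ne0$, \eqref{gam} shows that $\gamma$ is surjective.

Choose a $T$-eigenbasis of $U$ adapted to the intersections of $U$ with $Y^\perp\subset Y\subset x^\perp$. After conjugation, the $x_i$ and $\xi_i$ are eigenvectors, $x=x_1$, and
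$$
Y^\perp=\F x\oplus Z,\qquad Y=Y^\perp\oplus W,\qquad W=\spn\{x_i,\xi_i\mid2\le i\le r+1\},
$$
where $Z$ is spanned by $d$ basis vectors, $r\ge1$ and $n=1+r+d$. Call the sum of the eigenvalues of $y$ and $y'$ the \emph{weight} of $yy'$. Then $\gamma$ sends weight $\alpha$ to eigenvalue $\alpha$. So $Y^2/\fk\cong V/Y$ has weight $1$ with multiplicity $1$, weight $0$ with multiplicity $d$, and no other weights. In particular $Z^2\subset\fk$, and by \eqref{gam}
\begin{equation}\label{tor}
x_i\xi_i-x_1\xi_1\in\g\qquad(2\le i\le r+1).
\end{equation}

\emph{Step 4: the case $r\ge2$.} The ideal $\fk_W=\fk\cap W^2$ of $W^2\cong\widetilde{\mathfrak p}(r)$ contains $x_2\xi_2-x_3\xi_3$. If $r\ge3$, it therefore equals $W^2\cap\fP'$. If $r=2$, it contains $x_2\xi_3$, $x_3\xi_2$, $x_2^2$, $x_2x_3$, $x_3^2$, so $W^2/\fk_W$ is spanned by $x_2\xi_2$ and $\xi_2\xi_3$. In both cases $ZW=[\fk_W,ZW]\subset\fk$, and hence $1+d=\dim W^2/\fk_W$. As $n>3$, either $r\ge3$ and $d=0$, or $r=2$, $d=1$ and $n=4$.

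Let $d=0$. Then $\g$ contains $\fP'\cap(Y^2+\F x_1\xi_1)$, by \eqref{tor}. Since $W\subset\hg.x$, for each $w\in W$ it also contains an element $\xi_1w+cx_1\xi_1$ with $c\in\F$. Bracketing with $\fk_W$ gives $\xi_1W\subset\g$. So $\g\supset\fP'$.

Let $r=2$ and $d=1$. Then $\gamma(\xi_2\xi_3)$ is odd and spans $x^\perp/Y$. So $Z=\F\xi_4$, and after rescaling $x_4$ we have $\theta_1\in\g$. The eigenvalues of $T$ on $\xi_1,\dots,\xi_4$ are $1,\alpha,-\alpha,1$ for some $\alpha$. Hence $T-\frac12z$ and the elements \eqref{tor} span $\mathfrak h$. The $\mathfrak h$-weight spaces of $\fP_{\bar0}$ and $\fP_{\bar1}$ are the diagonal, the lines $\F x_i\xi_j$ and $\F x_i^2$, and the planes spanned by $x_ix_j$ and $\xi_k\xi_l$, where $\{i,j,k,l\}=\{1,2,3,4\}$. Since $x_2,x_3\in\hg.x_1$, we get $x_2\xi_1,x_3\xi_1\in\g$. So $\g$ contains the copy of $\mathfrak{sl}(3)$ on the indices $1,2,3$. It also contains $x_1^2$, $x_1\xi_4$, $\xi_2\xi_4$ and $\theta_1$, whence $\g\supset\fw$. If $\g\neq\fw$, then the weight decomposition and the action of $\mathfrak{sl}(3)$ show that $\g$ contains one of $x_1\xi_1$, $x_4\xi_1$, $x_1x_4$, $x_4^2$. Note that $[x_1\xi_4,x_4^2]=-2x_1x_4$. So each possibility puts $\xi_1$ or $x_4$ in $Y=Y'$, which is false. Thus $\g=\fw$.

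\emph{Step 5: the case $r=1$.} Now $d\ge2$. Let $T.\xi_2=\alpha\xi_2$. The space $Y^2/\fk$ is spanned by $x_2\xi_2$, $x_2^2$, $Zx_2$ and $Z\xi_2$, of weights $1$, $2-2\alpha$, $2-\alpha$ and $1+\alpha$. Weight $0$ occurs at least twice, so $\alpha\in\{2,-1\}$. If $\alpha=2$, then $x_2^2$ and $Z\xi_2$ lie in $\fk$. So does $Zx_2=[x_2^2,Z\xi_2]$, and weight $0$ does not occur. Hence $\alpha=-1$.

Put $E=\F x_1+\F x_2+Z$, so that $Y=E\oplus\F\xi_2$, and let $E'$ be spanned by the remaining basis vectors. Then $E^2\subset\fk$, and $y\mapsto\gamma(\xi_2y)$ induces a bijection $E/\F x\to V/Y$. By \eqref{tor}, $\hg$ contains $T+x_2\xi_2-x_1\xi_1=T_E$. So $\g$ is the sum of its intersections with $E'^2$, $EE'$ and $E^2$. Choose an odd $\theta\in\g\cap E'^2$ with $\theta.x=\xi_2$. By \eqref{gam}, $\theta.E=E'$.

Any element of $\g\cap E'^2$ differs from a multiple of $\theta$ by some $\theta'$ with $\theta'.x=0$. Such a $\theta'$ preserves $Y$. So $\theta'.V\subset Y\cap E'=\F\xi_2$, and $\theta'\in\F\xi_2^2=0$. Therefore $\g\cap E'^2=\F\theta$ and $\g\subset\fm(E,\theta)$.
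\end{proof}

\subsection{Extremal vectors}
\emph{For the rest of this section we assume that $\g$ contains no square.} Let $N\subset X^2$ be the projection of $\g_{\bar1}$ along $U^2$. It is a $\hg_{\bar0}$-module of quadratic forms on $U$. We write $N(w)=0$ if all of them vanish at $w$. Let $0\ne y\in X$ and $w\in U$ satisfy $y(w)=0$. Then $(\ad yw)^2(q+\pi)=2q(w)y^2$ for $q\in X^2$ and $\pi\in U^2$. Hence, for such $y$ and $w$,
\begin{equation}\label{dec}
yw\in\g\ \Longrightarrow\ N(w)=0 .
\end{equation}

For $v\in U$ put $J(v)=\{f(v,v)\mid f\in G_{\bar0}\}$. Call $v\neq0$ \emph{extremal} if $J(v)=\F v$. Evaluating $[f_w,g]$ at $(v,v)$ gives
\begin{equation}\label{inner}
f(w,g(v,v))-2g(v,f(v,w))\in J(v)\qquad(f,g\in G_{\bar0},\ w\in U).
\end{equation}
Take $w=v$ and interchange $f$ and $g$. As $p\ne3$, the two relations give $f(v,J(v))\subset J(v)$. Now take $w\in J(v)$ in \eqref{inner}. This gives
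\begin{equation}\label{inner2}
f(J(v),J(v))\subset J(v)\qquad(f\in G_{\bar0}).
\end{equation}

\begin{lemma}\label{nosand}
If $0\ne v\in U$, then $J(v)\neq0$.
\end{lemma}
\begin{proof}
Suppose $J(v)=0$. Choose $f\in G_{\bar0}$ such that $h=f_v$ has $\psi(h)\ne0$. By \eqref{inner} with $g=f$, the square of $h$ vanishes on $U$. So the semisimple part of $h$ is $\chi(h)\tau$. It follows that $\chi(h)\neq0$ and $\tau\in\hg$. Hence $\g_{\bar1}=(\g\cap X^2)\oplus(\g\cap U^2)$. Since $X$ is not a submodule, there is $0\neq\pi\in\g\cap U^2$.

Let $y\in X$ with $y(v)=0$, and put $g=[\pi,[f,[f,y]]]\in G_{\bar0}$. The derivation $\partial_v$ kills $\pi$, $y$ and $h$, and sends $f$ to $h$. So $0=g(v,v)=\partial_v^2g=2\,\pi.h.h.y$. Now $h$ is invertible on $X$ and preserves the hyperplane $X\cap v^\perp$. Thus the alternating form $\pi$ has rank at most one, a contradiction.
\end{proof}

\begin{lemma}\label{exist}
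There is an extremal vector.
\end{lemma}
\begin{proof}
Let $J$ have least dimension among the spaces $J(v)$, $v\ne0$. By \eqref{inner2} and Lemma \ref{nosand}, $J\ne0$ and $J(v)=J$ for all $0\ne v\in J$. Suppose $\dim J\ge2$.

For $v\in J$ let $\rho_f(v)$ be the operator induced by $f_v$ on $U/J$. Relation \eqref{inner} reads
$$
\rho_f(g(v,v))=2\rho_g(v)\rho_f(v).
$$
If $v\neq0$, every vector of $J$ has the form $g(v,v)$. So $\ker\rho_f(v)$ and $R=\sum_f\im\rho_f(v)$ do not depend on $v\ne0$. Choose $v\ne0$ and $g$ with $g(v,v)=v$. The displayed relation gives $\im\rho_g(v)=R$. Hence $\rho_g(w)$ induces a bijection $(U/J)/\ker\rho_g(v)\to R$ for every $0\ne w\in J$. Its determinant is a form of degree $\dim R$ on $J$ without nontrivial zeros. Therefore $R=0$.

Thus the subalgebra $\mathfrak b=[G_{\bar0},J]$ of $\hg_{\bar0}$ maps $U$ into $J$, and $\mathfrak b.v=J$ for $0\neq v\in J$. By Lemma \ref{trans} of the Appendix, some commutator in $\mathfrak b$ has the eigenvalues $1,-1,0,\dots,0$ on $J$, and hence on $U$. As $\chi$ kills commutators, its semisimple part is $t=x_1\xi_1-x_2\xi_2$ in a suitable basis, with $\xi_1\in J$.

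Since $\dim J\geq2$, there are $f\in G_{\bar0}$ and $y\in X$ with $y(\xi_1)=0$ and $y(f(\xi_1,\xi_1))\ne0$. By \eqref{even}, the monomial $x_1^2$ occurs in $[f,y]\in\g$. But $x_1^2$ spans the $(-2)$-eigenspace of $\ad t$ in $\fP_{\bar1}$. So $x_1^2\in\g$, a contradiction.
\end{proof}

We now describe the situation at an extremal vector $v$. Choose $f\in G_{\bar0}$ with $f(v,v)=2v$, and put $H=f_v$ and $\kappa=\chi(H)$. By \eqref{inner}, $H^2-H$ maps $U$ into $\F v$. So $U=\F v\oplus U_1\oplus U_0$, where $H$ has the eigenvalues $2,1,0$ on the summands. Let $X=\F x\oplus X_1\oplus X_0$ be the dual decomposition, with $x(v)=1$.

Assign the integer \emph{heights} $2,1,0$ to $v,U_1,U_0$, the heights $-2,-1,0$ to $x,X_1,X_0$, and the height $0$ to $\tau$. A monomial of height $j$ with $e$ factors from $U\cup\{\tau\}$ is an eigenvector of $\ad H$ with eigenvalue $j+(1-e)\kappa$. The heights range over the following intervals:
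$$
\begin{array}{cccccc}
XU&X^2&U^2&X^2U&XU^2&U^3\\\hline
[-2,2]&[-4,0]&[0,3]&[-4,2]&[-2,3]&[0,4]
\end{array}
$$
Since $p\ge5$, these bounds will let us recover heights from eigenvalues.

Replace $f$ by its component of eigenvalue $-2$. This does not change $H$. The part of $f$ in $X^2U+X\tau$ then has height $-2$, and $\partial_vf=H$ forces
$$
f=x^2v+xI+B+\kappa x\tau+\beta,
$$
where $I\in X_1U_1$ is the identity of $U_1$, $B\in X_1^2U_0$ and $\beta\in U^3$. By \eqref{even},
\begin{equation}\label{fy}
[f,y]=\begin{cases}(\kappa-1)xy+[\beta,y],&y\in\F x+X_1,\\ \kappa xy-y\circ B+[\beta,y],&y\in X_0.\end{cases}
\end{equation}
The algebra $\hg_{\bar0}$ is graded by height. If $xw\in\g$ with $w\in U_0$, then $2w=[xw,f](v,v)\in\F v$, so $w=0$. Hence
\begin{equation}\label{low}
\hg_{\bar0}.v\subset\F v+U_1 .
\end{equation}

Suppose that $\kappa\ne0$. Then $\delta f\neq0$, so we are in case (2), and there is an odd $s\in G$ of eigenvalue $2-\kappa$ with $\delta s=v$. Its part in $XU^2$ has height $2$. So $s=v(\tau+T_0)+\sigma+c$, where $T_0\in X_1U_1+X_0U_0$, $\sigma\in X_0U_1^2$, and $c\in X^3$ involves only heights congruent to $2-2\kappa$ modulo $p$. Put $T=[s,x]=xv+\tau+T_0\in\hg$. Then $T$ has height $0$, $\chi(T)=1$, $T.x=0$ and $T.v=v$. By \eqref{leib},
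\begin{equation}\label{s}
[s,y]=v(T.y)\quad(y\in X_0),\qquad[s,w]=v(T.w)+\partial_wc\quad(w\in U_1).
\end{equation}

\begin{lemma}\label{iso}
There is an extremal vector $v$ with $N(v)=0$.
\end{lemma}
\begin{proof}
Let $v$ be extremal with $N(v)\ne0$. Taking a component of eigenvalue $\kappa-4$, we find $b=x^2+\pi\in\g$, where $\pi\in U^2$ has height $j\in\{0,1,2,3\}$ and $j=2\kappa-4$ in $\F$. As $\g$ has no square, $\pi\ne0$.

Suppose $j=0$. Then $\kappa=2$ and $\pi\in U_0^2$. By \eqref{s} and \eqref{dec}, $T.X_0=0$, so $T$ is the identity on $U_0$. Hence $[T,b]=-x^2+\pi$ and $x^2\in\g$, a contradiction.

Suppose $j\in\{1,2\}$. Then $\kappa\ne1$, so we may take $b=[f,x]/(\kappa-1)$. Then $[\beta,x]=(\kappa-1)\pi$ and $\pi.x=0$. Hence $\pi$ lies in $U_1U_0$ or in $U_1^2$, and $w=\pi.y\neq0$ for some $y\in X_1$. Now $[[\beta,y],x]=-[[\beta,x],y]=-(\kappa-1)w$. So \eqref{fy} gives
$$
[b,[f,y]]=(\kappa-1)xw+2x[[\beta,y],x]=-(\kappa-1)xw .
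$$

Suppose $j=3$. Then $\pi=vw$ with $0\ne w\in U_1$, and $[b,b]=4xw$.

Thus $\g$ contains some $a=xw$ with $0\neq w\in U_1+U_0$. By \eqref{dec}, $N(w)=0$. It remains to see that $w$ is extremal. For $g\in G_{\bar0}$, the vectors
$$
((\ad a)^2g)(v,v)=2g(w,w)-4\,a.g(v,w),\qquad((\ad a)^3g)(v,v)=6\,a.g(w,w)
$$
lie in $\F v$. The first shows that $g(w,w)\in\F v+\F w$, and the second that $x(g(w,w))=0$. So $J(w)\subset\F w$, with equality by Lemma \ref{nosand}.
\end{proof}

\subsection{Subalgebras containing no square}
Fix $v$ as in Lemma \ref{iso} and keep the notation above. By \eqref{fy} with $y=x$, the condition $N(v)=0$ gives $\kappa=1$. \emph{In particular, case (1) does not occur.} The eigenvalue of $f$ now forces $\beta\in U_0^3$.

\begin{lemma}\label{B}
The element $f$ can be chosen so that $\beta=0$. For this choice:
\begin{enumerate}
\item[(1)] $N$ vanishes on $\Sigma=\{v+w+B(w)\mid w\in U_1\}$, and $q_y=xy-y\circ B\in\g$ for $y\in X_0$.
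\item[(2)] $U_0\ne0$, and the symmetric map $f\colon U_1\times U_1\to U_0$ has zero radical, with values spanning $U_0$.
\item[(3)] There is $0\neq a\in U_1$ such that $B(w)$ and $f(a,w)$ are linearly dependent for every $w\in U_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y\in X_0$ and $y'=T.y$. Then $y'v\in\g$ by \eqref{s}. As $[[\beta,y'],y']=0$, \eqref{fy} gives $[y'v,[f,y']]=-y'^2$. So $y'=0$, and $T$ is the identity on $U_0$.

Let $T'\in\hg$ be the semisimple part of $T$. It commutes with $H$ and $T'.v=v$. So we may replace $f$ by its component of $\ad T'$-eigenvalue $-1$ without changing $H$. As $U_0^3$ has eigenvalue $1$, we get $\beta=0$. Moreover, if $w,w'\in U_1$ have $T'$-eigenvalues $\alpha,\alpha'$, then $f(w,w')=0$ unless $\alpha+\alpha'=2$.

(1) We have $q_y=[f,y]\in\g$. For $w\in U_1$, the element $f_w=xw+\partial_wB$ acts by $v\mapsto w\mapsto2B(w)\mapsto0$. The space $N$ is stable under $f_w$ and vanishes at $v$. Hence, for $q\in N$, all derivatives of $q(v+tw+t^2B(w))$ vanish at $t=0$. This polynomial has degree at most $4<p$, so it is zero.

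(2) The vanishing of the first derivative shows that $\g_{\bar1}.v\subset X_0$. We have $f_w.v=w$ and $q_y.v=y$. By \eqref{low}, the $f_w$ and the $q_y$ therefore span a complement to the stabilizer of $\F v$ in $\hg$. Note that $q_y.X=0$. By irreducibility and the PBW theorem, $U$ is spanned by the images of $v$ under products of the $f_w$, and $X=\sum_yq_y.U$. The first fact shows that $f(U_1,U_1)$ spans $U_0$. The second shows that $U_0\neq0$ and that the $q_y$ have no common kernel. So the radical is zero.

(3) By (2), $T'$ has a nonzero eigenvalue on $U_1$. So there is $0\ne a\in T.U_1$. For $w\in U_1$, the term $\partial_wc$ in \eqref{s} lies in $N$ and has heights congruent to $1$ modulo $p$. So it is a multiple of $x^2$, and it vanishes because $N(v)=0$. Hence $va\in\g$, and
$$
(\ad f_w)^3(va)=6\,B(w)f(a,w)\in\g\cap U_0^2 .
$$
If $\pi\in\g\cap U_0^2$, then $[\pi,q_y]=x(\pi.y)$ for all $y\in X_0$, so $\pi=0$ by \eqref{low}. This proves (3).
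\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{square} we may assume that $\g$ contains no square. We have seen that only case (2) is then possible. Take $a$ as in Lemma \ref{B}, and let $\varphi=f(a,\cdot)\colon U_1\to U_0$. This map is nonzero.

Suppose that $\varphi$ has rank one. By Lemma \ref{B}(3), all values of $B$ lie in the line $\im\varphi$. By Lemma \ref{B}(2), $\dim U_0=1$ and $q=q_y$ is nondegenerate for $0\neq y\in X_0$. The set $\Sigma$ is the part $x=1$ of the irreducible cone $q=0$. So $N=\F q$. Therefore $\g_{\bar1}\subset\F q+U^2$ and $\g_{\bar0}$ preserves $\F q$. That is, $\g\subset\fm(U,q)$, a conjugate of $\fm_0$.

Suppose that $\varphi$ has rank at least two. Lemma \ref{B}(3) and unique factorization give $B(w)=\ell(w)\varphi(w)$ for a linear form $\ell$ on $U_1$. Then $\varphi(w)=f(a,w)=\ell(a)\varphi(w)+\ell(w)\varphi(a)$, whence $\ell(a)=1$ and $\varphi(a)=0$. By Lemma \ref{B}(2), $\varphi$ maps $\ker\ell$ bijectively onto $U_0$. So $n=2l$ with $l=1+\dim U_0\ge3$. Identify $U$ with $C\otimes D$ so that, in terms of matrix units,
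$$
v=e_{11},\qquad a=e_{21},\qquad\ker\ell=\spn\{e_{1j}\mid j\ge2\},\qquad\varphi(e_{1j})=e_{2j}.
$$
Then $\Sigma$ is the set of rank one matrices with upper left entry $1$, and the $q_y$ span the minors that involve the first column. Hence $N\subset\bigwedge^2C^*\otimes\bigwedge^2D^*$.

Let $b\in\g_{\bar0}$. Write $b=1\otimes b_0+\sum s_i\otimes b_i$, where $s_1,s_2,s_3$ is a basis of $\mathfrak{sl}(C)$. The forms $[b,q_y]$ vanish on $\Sigma$. So for $u=u'\otimes u''\in\Sigma$, the vector $b.u$ lies in the tangent space $u'\otimes D+C\otimes u''$. This says that $\sum_i(u'\wedge s_iu')\,b_iu''\in\F u''$. The three quadratic forms $u'\wedge s_iu'$ are linearly independent. So $b_1,b_2,b_3$ are scalars, and $b\in\ft$.

Finally let $q+\pi\in\g_{\bar1}$, with $q\in N$ and $\pi\in U^2$. Then $[\pi,q_y]\in\g_{\bar0}\subset\ft$, and it acts on $U$ as the composite of $q_y\colon U\to X$ and $\pi\colon X\to U$. Let $\omega$ be a symplectic form on $C$. Write $q_y=\omega\otimes\omega_y$ and $\pi=\omega^{-1}\otimes\pi_0+\sum s_i\omega^{-1}\otimes\pi_i$, where $\pi_0$ is symmetric and the other $\pi_i$ are alternating. Then $\pi_i\omega_y$ is a scalar for $i=1,2,3$. Its rank is at most $2<l$, so it is zero. The images of the $\omega_y$ span $D^*$. So $\pi_1=\pi_2=\pi_3=0$, and $\g\subset\ft$.
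\end{proof}

\section{Maximal S-subalgebras}
\begin{theorem}\label{T2}
Let $p>3$ and $n>3$.
\begin{enumerate}
\item[(1)] $HO(n)$ and $KO(n)$ have no maximal S-subalgebras.
\item[(2)] For $L=SKO(n,\lambda)$ we have:
\begin{enumerate}
\item[(a)] Up to conjugacy, the maximal S-subalgebras of $L$ are precisely the $M(L_{-1},\widehat\fa\cap L_0)$, where $\fa$ is one of
$$
\begin{array}{ll}
\fm_k,&\text{if }0\le2k\le n,\ \ n\lambda=n-4k\text{ in }\F,\ \ (n,k)\ne(4,1);\\
\ft,&\text{if $n\ge6$ is even and }n\lambda=4\text{ in }\F;\\
\fw,&\text{if }n=4\text{ and }\lambda=0.
\end{array}
$$
\item[(b)] The null component has dimension $\dim\fa$ if $n\lambda\ne0$, and $\dim\fa+1$ if $n\lambda=0$. Different entries of the list are not isomorphic as graded algebras.
\item[(c)] The number of conjugacy classes is
$$
\#\{k\in\mathbb Z\mid0\le2k\le n,\ 4k=n-n\lambda\text{ in }\F\}+\varepsilon,
$$
where $\varepsilon=1$ if $n\ge6$ is even and $n\lambda=4$, and $\varepsilon=0$ otherwise. In particular it is zero unless $n\lambda\in\F_p$.
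\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
For $L=SHO(n)$ we have:
\begin{enumerate}
\item[(1)] The maximal S-subalgebras of $L$ are the $M(L_{-1},\g)$, where $\g$ is an irreducible maximal subalgebra of $\fP'$ with $\g^{(1)}\ne0$.
\item[(2)] One may take $\g=\fm_k\cap\fP'$ for $0\le2k\le n$, with $\fm_1$ replaced by $\fw$ when $n=4$. This gives $\lfloor n/2\rfloor+1$ distinct conjugacy classes.
\item[(3)] Let $n>4$. Let $\mathfrak s$ be a simple Lie superalgebra of dimension $2n$ with an odd nondegenerate invariant supersymmetric form. Then $\mathfrak s$ embeds in the null component of a maximal S-subalgebra that is conjugate to none of those in (2).
\end{enumerate}
\end{theorem}

Two lemmas precede the proofs.

\begin{lemma}\label{mu}
If $\fa$ is a model and $\psi=\str-\mu(\fa)\chi$, then $\fa^{[1]}\subset K_1^\psi$.
\end{lemma}
\begin{proof}
The $\widehat\fa$-module $S=\fa^{[1]}\cap K_1^\psi$ contains $\fa^{(1)}=\fa^{[1]}\cap\ker\delta$, by Theorem \ref{T1}(1). By Lemma \ref{model}, $\delta S=V$. So $S=\fa^{[1]}$.
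\end{proof}

\begin{lemma}\label{max}
Let $\fa$ be a model, other than $\fm_1$ when $n=4$. Every subalgebra of $\fP$ strictly containing $\fa$ contains $\fP'$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{model} and Theorem \ref{T1}(2), $\fa\subsetneq\fa'$ for a conjugate $\fa'$ of a model. Lemmas \ref{model} and \ref{mu} give $\mu(\fa)=\mu(\fa')$. By dimension, $\fa\neq\fw$ and $\fa'$ is not conjugate to $\ft$. If $\fa'$ is conjugate to $\fw$, then $\mu(\fa)=0$ forces $\fa=\fm_1$, which is excluded. So $\fa'=\fm(E,\theta)$. The stabilizer of $E$ in $\fa'$ has codimension one and contains the even part. Every element of $\fa'$ outside it has rank at least $n$.

If $\fa=\ft$, then $E$ is $\ft_{\bar0}$-stable, so $E=U$ or $E=X$. But both stabilizers have codimension at least $3$ in $\ft$.

Let $\fa=\fm(E_1,\theta')$. The space $E_1^2$ is spanned by operators of rank at most two, so it preserves $E$. If $w\in E\setminus E_1$, then $E\supset E_1^2.w\supset E_1\cap w^\perp$. Hence $E\cap E_1$ has codimension at most one in $E$ and in $E_1$. So the even numbers $\dim(E\cap X)$ and $\dim(E_1\cap X)$ are equal. Then $\dim\fa=\dim\fa'$, a contradiction.
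\end{proof}

\subsection{$HO(n)$ and $KO(n)$}
In these two cases condition (b) of Lemma \ref{crit} cannot be met.
\begin{proof}[Proof of Theorem \ref{T2}(1)]
Let $M$ be a maximal S-subalgebra of $HO(n)$, and put $\g=M_0$. By Lemma \ref{crit}(b), $M_1\not\subset SHO_1$. So $\Delta\g^{(1)}\ne0$, and Theorem \ref{T1}(1) gives $M_0=HO_0$, a contradiction.

Let $M$ be a maximal S-subalgebra of $KO(n)$, and define $\g$ by $\hg=M_0+\F z$. By Lemma \ref{crit}(b), $M_1$ lies in no $K_1^\psi$ with $\psi\ne0$. Taking $\psi=\chi$, we see that Theorem \ref{T1}(2) applies. Lemma \ref{mu} excludes the models, so $\g\supset\fP'$. Hence $M_0\supset[\fP',\fP']=\fP'$. The proper subalgebra $M_0$ then lies in the kernel of some character $\psi\neq0$. So $M_1\subset K_1^\psi$, a contradiction.
\end{proof}

\begin{remark}
This proof uses only the components of degree at most one and the necessity part of Lemma \ref{crit}. So Theorem \ref{T2}(1) also holds for the nonrestricted superalgebras $HO$ and $KO$ built on divided powers of arbitrary heights.
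\end{remark}

\subsection{$SKO(n,\lambda)$}
Let $L=SKO(n,\lambda)$. Note that $L_0=\fP'\oplus\F z$ if $n\lambda=0$, and $K_0=L_0\oplus\F z$ otherwise. In both cases $\fP'$ has codimension one in $L_0$.

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Let $M$ be a maximal S-subalgebra, and define $\g$ by $\hg=M_0+\F z$. By Lemma \ref{crit}(b) there is $f\in M_1$ with $\delta f\neq0$. In particular $\chi(M_0)\neq0$. If $\g\supset\fP'$, then $M_0\supset\fP'$, and hence $M_0=L_0$. So by Theorem \ref{T1}(2) we may assume that $\g$ lies in a model $\fa$. When $n=4$ we replace $\fm_1$ by $\fw$. Both $\str-n\lambda\chi$ and $\str-\mu(\fa)\chi$ vanish on $[f,V]$, by Lemmas \ref{basic}(2) and \ref{mu}, while $\chi$ does not. So $n\lambda=\mu(\fa)$. By Lemma \ref{crit}(a), $M=M(L_{-1},\widehat\fa\cap L_0)$.

Conversely, let $\fa$ be on the list, and put $A_0=\widehat\fa\cap L_0$ and $M=M(L_{-1},A_0)$. Then $A_0+\F z=\widehat\fa$; for $n\lambda=0$ this holds because $\fa\subset\fP'$. So $A_0$ is a proper subalgebra of $L_0$ acting irreducibly on $V$. By Lemma \ref{mu}, $M_1=\fa^{[1]}$. Hence $\delta M_1=V$ and $\chi(A_0)\ne0$. By Lemma \ref{max}, a subalgebra of $L_0$ strictly containing $A_0$ contains $\fP'$, and so equals $L_0$.

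Let $S$ be the $L_0$-submodule of $L_1$ generated by $M_1$. It meets $SHO_1$ nontrivially. Indeed, for $\fm_k$ and $\fw$ it contains $E^3$. For $\ft$ it contains $[f,x_{11}^2]=-x_{11}^3$, with $f$ as in the proof of Lemma \ref{model}. By Lemma \ref{basic}, $S\supset SHO_1=L_1\cap\ker\delta$. As $\delta S=V$, we get $S=L_1$. So $M$ is an MGS, by Lemma \ref{crit}. This proves (a).

The formula for $\dim A_0$ follows from $A_0+\F z=\widehat\fa$. For fixed $n$ the models have distinct dimensions, which gives (b). Part (c) follows by counting, with $\fw$ in the place of $k=1$ when $n=4$.
\end{proof}

\subsection{$SHO(n)$}
Here $\delta$ and $\Delta$ both vanish on $L_1$, so Theorem \ref{T1} does not apply to $M_0$ directly.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) For $\g\subset\fP'$, the component of degree one of $M(L_{-1},\g)$ is $\g^{(1)}$. Apply Lemmas \ref{crit} and \ref{basic}(3).

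(2) Each of these subalgebras contains $\theta$ and $E^2$. So it is irreducible, by the proof of Lemma \ref{model}, and its first prolongation contains $E^3\ne0$. Their dimensions are distinct. The subalgebra $\fw$ is maximal in $\fP'$ by Lemma \ref{max}.

Let $\fm_k\cap\fP'\subset\g\subset\fP'$ with $(n,k)\neq(4,1)$. Let $\operatorname{gr}\g$ be the span of the lowest components of the elements of $\g$ in the grading $\fP=E'^2\oplus EE'\oplus E^2$. It is a graded subalgebra of $\fP'$ that contains $\fm_k\cap\fP'$ and has the same dimension as $\g$. The subalgebra $\operatorname{gr}\g+\F(T_E-\frac12z)$ contains $\fm_k$, and its derived algebra lies in $\operatorname{gr}\g$. By Lemma \ref{max}, $\operatorname{gr}\g$ equals $\fm_k\cap\fP'$ or $\fP'$. Hence so does $\g$.

(3) Identify $V$ with $\mathfrak s$, with the parity reversed. As $\mathfrak s$ is simple, the adjoint action embeds it in $\fP'$ as a proper irreducible subalgebra. The invariant trilinear form $([a,b],c)$ defines a nonzero element of $V^3$ whose brackets with $V$ lie in $\mathfrak s$. (This is the construction $\mathfrak s\otimes\Lambda(1)$ of \cite{Ka}.) So every maximal subalgebra $\g$ of $\fP'$ containing $\mathfrak s$ satisfies the conditions in (1). By \eqref{mk}, a perfect subalgebra of $\fm_k$ lies in $[\theta,E^2]+E^2$, and therefore preserves $E$. So $\g$ is not conjugate to a subalgebra of any $\fm_k$.
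\end{proof}

Part (3) applies, for example, to $\mathfrak{psq}(l)$ with $l\ge3$, $p\nmid l$ and $n=l^2-1$. So the list in (2) is not complete in general, and the classification of the maximal S-subalgebras of $SHO(n)$ remains open.

\appendix
\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
We use two results on finite-dimensional Lie algebras over $\F$.
\begin{itemize}
\item (Block \cite{Bl}) A nonabelian minimal ideal of a Lie algebra is isomorphic to $S\otimes\F[t_1,\dots,t_m]/(t_1^p,\dots,t_m^p)$, with $S$ simple and $m\geq0$.
\item (Premet \cite{P1,P2}; see also \cite[Section 1]{CIR}) For $p>3$, every simple Lie algebra $S$ contains $e\neq0$ with $[e,[e,S]]\subset\F e$.
\end{itemize}

\begin{lemma}\label{trans}
Let $J$ be a vector space with $\dim J\ge2$. Let $\mathfrak b\subset\mathfrak{gl}(J)$ be a Lie subalgebra such that $\mathfrak bu=J$ for every $u\ne0$. Then the commutator of some two elements of $\mathfrak b$ has the eigenvalues $1,-1,0,\dots,0$.
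\end{lemma}
\begin{proof}
Adding the scalars to $\mathfrak b$ does not change its commutators, so assume $1\in\mathfrak b$. A minimal ideal $I$ of $\mathfrak b/\F1$ contains $\bar e\neq0$ with $[\bar e,[\bar e,I]]\subset\F\bar e$. This is clear if $I$ is abelian. If $m>0$ in Block's theorem, take $\bar e\in S\otimes(t_1\cdots t_m)^{p-1}$. If $m=0$, use Premet's theorem. Lift $\bar e$ to $e\in\mathfrak b$ with $\ker e\ne0$. Then
$$
(\ad e)^3\mathfrak b\subset\F e+\F1 .
$$
For $0\ne u\in\ker e$ and $b\in\mathfrak b$ we get $e^3bu=((\ad e)^3b)u\in\F u$. So $e^3J\subset\F u$.

Suppose $e^3\ne0$. Then $\ker e$ is a line and $e^4=0$, so $\dim J=4$. Moreover $(\ad e)^3b=c+c'e$ with $c\ne0$ for some $b$. Taking traces gives $4c=0$, a contradiction. So $e^3=0$. Now $6e^2be^2=(\ad e)^4b=0$ for all $b\in\mathfrak b$, and the hypothesis gives $e^2=0$.

Among the nonzero elements of $\mathfrak b$ with square zero, choose $e$ of least rank. For $b\in\mathfrak b$ we have $ebe=-\frac12(\ad e)^2b\in\mathfrak b$. Both $e$ and $ebe$ induce maps $J/\ker e\to\im e$, and the first is bijective. So for some $c\in\F$ the element $ebe-ce$ has smaller rank than $e$. Its square is zero, so it vanishes. If $w=eu\ne0$, it follows that $\im e=e\mathfrak bw\subset\F w$. Thus $e$ has rank one.

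Choose $b$ with $ebw=w$. The operator $[e,b]$ has rank at most two and trace zero, and it fixes $w$. So it has the required eigenvalues.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BLLM} W. Bai, W. Liu, X. Liu and H. Melikyan, Maximal subalgebras for Lie superalgebras of Cartan type, arXiv:1304.5618.
\bibitem{Be} G. Benkart, On inner ideals and ad-nilpotent elements of Lie algebras, Trans. Amer. Math. Soc. 232 (1977), 61--81.
\bibitem{Bl} R. E. Block, Determination of the differentiably simple rings with a minimal ideal, Ann. of Math. 90 (1969), 433--459.
\bibitem{CIR} A. M. Cohen, G. Ivanyos and D. Roozemond, Simple Lie algebras having extremal elements, arXiv:0711.4268.
\bibitem{Dy} E. B. Dynkin, Maximal subgroups of the classical groups, Trudy Moskov. Mat. Obshch. 1 (1952), 39--166.
\bibitem{FZJ} J. Fu, Q. Zhang and C. Jiang, The Cartan-type modular Lie superalgebra $KO$, Comm. Algebra 34 (2006), 107--128.
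\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. 18 (1967), 107--112.
\bibitem{Ka} V. G. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.
\bibitem{LM} J. M. Landsberg and L. Manivel, Legendrian varieties, Asian J. Math. 11 (2007), 341--359.
\bibitem{LS} D. Leites and I. Shchepochkina, Maximal graded subalgebras of simple vectorial Lie superalgebras with polynomial coefficients, arXiv:2610.03340.
\bibitem{LH} W. Liu and Y. He, Finite-dimensional special odd Hamiltonian superalgebras in prime characteristic, Commun. Contemp. Math. 11 (2009), 523--546.
\bibitem{LW} W. Liu and Q. Wang, Maximal subalgebras for modular graded Lie superalgebras of odd Cartan type, arXiv:1309.0171.
\bibitem{LY} W. Liu and J. Yuan, Finite dimensional special odd contact superalgebras over a field of prime characteristic, arXiv:0911.3466.
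\bibitem{LZW} W. Liu, Y. Zhang and X. Wang, The derivation algebra of the Cartan-type Lie superalgebra $HO$, J. Algebra 273 (2004), 176--205.
\bibitem{Me} H. Melikyan, Maximal subalgebras of simple modular Lie algebras, J. Algebra 284 (2005), 824--856.
\bibitem{P1} A. Premet, Lie algebras without strong degeneration, Mat. Sb. 129 (1986), 140--153.
\bibitem{P2} A. Premet, Inner ideals in modular Lie algebras, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1986), no. 5, 11--15.
\bibitem{Sh1} I. Shchepochkina, Maximal subalgebras of the classical linear Lie superalgebras, arXiv:1311.4131.
\bibitem{Sh2} I. Shchepochkina, The five exceptional simple Lie superalgebras of vector fields, arXiv:hep-th/9702121.
\bibitem{Wi} R. L. Wilson, Irreducible Lie algebras of infinite type, Proc. Amer. Math. Soc. 29 (1971), 243--249.
\end{thebibliography}
\end{document}
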